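\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsthm,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[Raney distributions with general parameters]
{Raney distributions and random matrix products with general parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Raney distributions, and their relatives arising from products of square
Gaussian matrices and their inverses, are known to have densities with a
trigonometric parameterization. We determine the density for arbitrary aspect
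ratios, both in parameterized form and through a single explicit integral,
together with the exact range of the Raney parameter $r$ and the behaviour at
the edges. For a product of two or more rectangular Gaussian matrices we show
that a trigonometric parameterization exists only in the square case and in two
exceptional cases, with three and five factors respectively. For every Raney
distribution we also construct an energy functional, with a power potential and
an explicit repulsive interaction, of which it is the unique minimizer. With a
finite sum of powers as potential, a dilation covariant interaction of log-gas
type is possible if and only if $2r$ is an integer.
\end{abstract}

\maketitle

\section{Introduction}

For $p>1$ and $r>0$ the Raney numbers are
\begin{equation}\label{raney}
R_{p,r}(k)=\frac{r}{pk+r}\binom{pk+r}{k},\qquad k=0,1,2,\dots.
\end{equation}
When $p$ and $r$ are integers they count ordered forests of $r$ trees with $k$
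internal vertices in all, each having $p$ children. The case $r=1$ gives the
Fuss--Catalan numbers, which for $p=s+1$ are the limiting moments of the squared
singular values of a product of $s$ square Gaussian matrices. M{\l}otkowski
\cite{Ml} proved that for all $0<r\le p$ the numbers \eqref{raney} are the
moments of a probability measure $\mu_{p,r}$. Its support is $[0,K]$, where
$K=p^p(p-1)^{1-p}$. Extending results of Biane \cite{Bi}, Haagerup and M\"oller
\cite{HM} and Neuschel \cite{Ne} for $r=1$, Forrester and Liu
\cite[Prop.~2.1]{FL} showed that its density is given by
\begin{equation}\label{FLpar}
x=\frac{(\sin p\varphi)^p}{\sin\varphi\,(\sin(p-1)\varphi)^{p-1}},\qquad
W_{p,r}(x)=\frac{\sin r\varphi}{\pi x}
\Big(\frac{\sin p\varphi}{\sin(p-1)\varphi}\Big)^r,
\end{equation}
with $0<\varphi<\pi/p$.

Behind \eqref{FLpar} is an equation for the resolvent
$G(z)=\int(z-x)^{-1}d\mu(x)$, which belongs to a larger family. Fix finitely
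many pairs $(v_k,\sigma_k)$ and $(u_j,\tau_j)$ in $(0,1]\times(0,\infty)$, at
least one pair in all, and consider
\begin{equation}\label{main}
\Phi\big((zG(z))^{1/r}\big)=-z,\qquad
\Phi(\zeta)=\frac{\zeta}{1-\zeta}\,
\frac{\prod_k(1-v_k+v_k\zeta)^{\sigma_k}}{\prod_j(1-u_j\zeta)^{\tau_j}}.
\end{equation}
We write
\[
s=\sum_k\sigma_k,\qquad q=\sum_j\tau_j,\qquad
s_0=\sum_{v_k=1}\sigma_k,\qquad q_0=\sum_{u_j=1}\tau_j .
\]
The single pair $(v_1,\sigma_1)=(1,p-1)$ gives $\mu_{p,r}$. When $r$ and all the
exponents equal $1$, \eqref{main} is the equation obtained in \cite[\S5]{FL} for
a product of $s$ rectangular Gaussian matrices and $q$ inverse ones (see
\cite{AGT,BJ} for $q=0$). The $k$-th direct factor then has size
$N_k\times N_{k-1}$, with aspect ratio $v_k=\lim N_0/N_k$, and the $u_j$ play
the same role for the inverse factors.

Forrester and Liu \cite[\S6]{FL} solved \eqref{main} in the square case, where
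all $u_j$ and $v_k$ equal $1$. Equations of degree at most four can be solved by
radicals \cite{MNPZ}. Recently Gu \cite{Gu} found a parameterization, involving
a square root, when $r=1$, $q=0$ and the $v_k$ have a common value, and left the
case of distinct ratios open. On the general side, the solutions with $r=1$ are
infinitely divisible for free multiplicative convolution, and the densities of
such laws have an implicit description by a boundary curve; see Bercovici, Wang
and Zhong \cite{BWZ}.

We will solve \eqref{main} for all values of the parameters. It defines a
probability measure precisely when $0<r\le 1+s_0$. The density has a
parameterization generalizing \eqref{FLpar}, in which one monotone equation is
left to solve, and also an expression with no implicit ingredient, by one
integral of elementary functions. One would prefer a purely trigonometric
formula. For products of rectangular Gaussian matrices we decide exactly when
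there is one. Apart from a single factor and the square case, the aspect ratios
must be $(1,1,\frac19)$, or $(1,1,v,v,v)$ with $v=9-4\sqrt5$.

A second theme of \cite{FL} is the characterization of $\mu_{p,r}$ as the
minimizer of an energy functional. This was done there for $r=1$, using work of
Claeys and Romano \cite{CR}. Forrester, Liu and Zinn-Justin \cite{FLZ} then
proposed functionals for $r=m+1/n$, with $m\ge0$ and $n\ge1$ integers, and
verified an associated integral equation on $(0,K)$. We give a functional for
every $p>1$ and $0<r\le p$, and prove that $\mu_{p,r}$ is its unique minimizer
among all probability measures on $[0,\infty)$. The construction recovers the
functionals of \cite{FLZ} for $n=1,2$. We show that these are the only values of
$r$ that an interaction of log-gas type can produce. In particular, for $n\ge3$
the functionals of \cite{FLZ} are not minimized by the Raney distribution.

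Section \ref{S2} contains the solution of \eqref{main} (Propositions \ref{P1}
and \ref{P2}) and its behaviour at the edges of the support. The trigonometric
cases are classified in Section \ref{S3} (Proposition \ref{P3}). The equilibrium
problem is constructed in Section \ref{S4} (Proposition \ref{P4}), and the
restrictions on its form are derived in Section \ref{S5} (Proposition \ref{P5}).

\section{Parameterization for general aspect ratios}\label{S2}

We say that a probability measure on $[0,\infty)$ solves \eqref{main} if, for
all $z<0$, we have $zG(z)\in(0,1)$ and \eqref{main} holds. Since $\Phi$
increases from $0$ to $\infty$ on $(0,1)$, there is at most one such measure.

\subsection{Inverting the equation}
Let $\Omega=\mathbb C\setminus((-\infty,0]\cup[1,\infty))$, and let $L=\log\Phi$
be the branch on $\Omega$ which is real on $(0,1)$. On the upper half plane
$\mathbb C^+$ its imaginary part is
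\begin{equation}\label{Theta}
\Theta(\zeta)=\arg\zeta-\arg(1-\zeta)+\sum_k\sigma_k\arg(1-v_k+v_k\zeta)
-\sum_j\tau_j\arg(1-u_j\zeta).
\end{equation}
Every term contributes positively, and
\begin{equation}\label{argbound}
\Theta(\zeta)>(1+s_0)\arg\zeta .
\end{equation}
We will also use
\[
D(\zeta):=\zeta L'(\zeta)=\frac1{1-\zeta}
+\sum_k\frac{\sigma_kv_k\zeta}{1-v_k+v_k\zeta}
+\sum_j\frac{\tau_ju_j\zeta}{1-u_j\zeta}.
\]
Each term is a real constant or a M\"obius self-map of $\mathbb C^+$. Hence
$\im D>0$ on $\mathbb C^+$, and $D'>0$ on the real axis away from the poles.
Thus $\lambda\mapsto L(e^\lambda)$ has a derivative with positive imaginary part
on the convex set $0<\im\lambda<\pi$, and integration along segments shows that
it is injective. As $L$ preserves each half plane and increases on $(0,1)$, it
is injective on $\Omega$.

Next consider $\cD=\{\zeta\in\mathbb C^+:\Theta(\zeta)\le\pi\}$. Writing the
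arguments in \eqref{Theta} as Poisson integrals gives
\begin{equation}\label{poisson}
\frac{\Theta(\zeta)-\pi}{\im\zeta}=
\Big(\sum_k\sigma_k\int_{-\infty}^{1-1/v_k}+\sum_j\tau_j\int_{1/u_j}^\infty
-\int_0^1\Big)\frac{dy}{|\zeta-y|^2}.
\end{equation}
For large $|\zeta|$ each integral over a half line is at least a constant times
$|\zeta|^{-1}$, while the last integral is $O(|\zeta|^{-2})$. So $\cD$ is
bounded.

Let $y\notin[0,1]$ be a real point of the closure of $\cD$. By Fatou's lemma $y$
lies on none of the closed half lines in \eqref{poisson}. Therefore $L$
continues analytically from above through $y$, with $\im L=\pi$ on the real axis
nearby, and \eqref{poisson} gives $L'(y)\le0$. There are two possibilities.

If $y<0$ then $s_0=0$. On the interval $(\max_k(1-1/v_k),0)$, which is
$(-\infty,0)$ when $s=0$, the function $D$ increases to $1$ from $-\infty$, or
from $-q$ when $s=0$. It has one zero $\zeta_-$ there, and
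$y\in I_-:=[\zeta_-,0)$. If $y>1$ then $q_0=0$, and in the same way $D$ has one
zero $\zeta_+$ in $(1,\min_j1/u_j)$ and $y\in I_+:=(1,\zeta_+]$. Put
\[
x_\pm=|\Phi(\zeta_\pm)|,
\]
with the conventions $I_-=\emptyset$, $x_-=0$ if $s_0>0$, and $I_+=\emptyset$,
$x_+=\infty$ if $q_0>0$. Then $|\Phi|$ maps $I_-$ bijectively onto $(0,x_-]$ and
$I_+$ bijectively onto $[x_+,\infty)$.

It follows that $L(\Omega)$ contains the strip $|\im\lambda|<\pi$. Indeed,
$L(\Omega)$ is open and contains $\mathbb R$. If $L(\zeta_n)$ converges to a
point of the strip then $\zeta_n$ is bounded. It cannot accumulate at $0$ or
$1$, where $|L|\to\infty$, nor on $I_\pm$, where $|\im L|\to\pi$. So $L(\Omega)$
is also relatively closed in the strip. We can therefore define the analytic
function
\[
B(z)=L^{-1}(\Log(-z)),\qquad z\in\mathbb C\setminus[0,\infty),
\]
and \eqref{main} is equivalent to $G(z)=B(z)^r/z$.

\subsection{Explicit densities}
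Following \cite{Ne,FL} we look for the values of $B$ on the cut in polar form
$te^{i\varphi}$. For fixed $\varphi\in(0,\pi)$ we have
$\partial\Theta/\partial\log t=\im D>0$. Moreover $\Theta\to(1+s_0)\varphi$ as
$t\to0$, and $\Theta>\pi$ for large $t$. Thus the equation
\begin{equation}\label{teq}
\Theta(te^{i\varphi})=\pi
\end{equation}
has exactly one root $t=t(\varphi)$ when $0<\varphi<\pi/(1+s_0)$, and none
otherwise. These roots trace out a smooth curve $\Gamma$. Set
\begin{equation}\label{rho}
\rho(\varphi)=|\Phi(t(\varphi)e^{i\varphi})|.
\end{equation}
Differentiating $L(te^{i\varphi})=\log\rho+i\pi$ gives
$t'/t+i=\rho'/(\rho D)$, and the imaginary part of this shows that $\rho'<0$.

Now let $z\to x>0$ from the lower half plane, so that
$L(B(z))\to\log x+i\pi$ with $B(z)\in\cD$. The limit points of $B(z)$ form a
nonempty connected subset of
\[
\{\zeta\in I_-\cup\Gamma\cup I_+:|\Phi(\zeta)|=x\},
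\]
which has at most three elements. Hence the limit $B_+(x)$ exists and is
continuous in $x$. If $x=\rho(\varphi)$ it equals $t(\varphi)e^{i\varphi}$,
because $L^{-1}$ is continuous. If $x=|\Phi(y)|$ with $y$ interior to $I_\pm$
then $L'(y)<0$. So $L$ maps a small upper half disc about $y$ onto a one-sided
neighbourhood of $\log x+i\pi$ lying in the strip, and $B_+(x)=y$. By continuity
$B_+(x_\pm)=\zeta_\pm$. Thus $(0,x_-]$, the range of $\rho$, and $[x_+,\infty)$
are disjoint and cover $(0,\infty)$. The range of $\rho$ is therefore
$(x_-,x_+)$.

It remains to decide when $B^r/z$ is a resolvent. If it is, then its boundary
values from below have nonnegative imaginary part. This means
$\sin r\varphi\ge0$ for $0<\varphi<\pi/(1+s_0)$, and so $r\le1+s_0$.

Conversely let $r\le1+s_0$. By \eqref{argbound}, $0<r\arg B(z)<\arg(-z)$ when
$\im z<0$. Thus $B(z)^r/(-z)$ is analytic off $[0,\infty)$, positive on the
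negative axis, and preserves each half plane. Every such function has the form
$c+\int(x-z)^{-1}d\mu(x)$ with $c\ge0$ and $\mu$ a positive measure on
$[0,\infty)$ \cite[Cor.~7.4]{SSV}. Since $B\to1$ as $z\to-\infty$, we have $c=0$
and $\mu$ has mass one. Since $B\to0$ as $z\to0^-$, there is no atom at the
origin. The boundary values being continuous, Stieltjes inversion shows that
$\mu$ has the density $\im B_+(x)^r/(\pi x)$. We have proved the following.

\begin{proposition}\label{P1}
Let $r>0$. Equation \eqref{main} is solved by a probability measure on
$[0,\infty)$ if and only if $r\le1+s_0$, and this measure has a density $f$. The
function \eqref{rho} is a decreasing bijection from $(0,\pi/(1+s_0))$ onto
$(x_-,x_+)$, and
\begin{equation}\label{dens}
f(\rho(\varphi))=\frac{t(\varphi)^r\sin r\varphi}{\pi\rho(\varphi)} .
\end{equation}
On $[x_+,\infty)$ the density vanishes. On $(0,x_-]$ it equals
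$|y|^r\sin(\pi r)/(\pi x)$, where $x=|\Phi(y)|$ and $y\in I_-$.
\end{proposition}

\begin{remark}
In the square case \eqref{teq} reads $(1+s)\varphi+(1+q)\psi=\pi$, where
$\varphi$ and $\psi$ are the angles at $0$ and $1$ of the triangle $0,1,\zeta$.
The law of sines gives $t=\sin\psi/\sin(\varphi+\psi)$, and \eqref{dens} becomes
the formula of \cite[\S6.3]{FL}, which contains \eqref{FLpar}. For $r=1$,
\eqref{dens} is an instance of the description in \cite{BWZ}. Self-maps of the
half plane were used to establish the range $r\le p$ for \eqref{raney} by Liu
and Pego \cite{LP}.
\end{remark}

The equation \eqref{teq} can be eliminated at the cost of one integration. The
device of locating a zero by a contour integral is classical \cite{BS}, and was
applied to products with truncated unitary factors by Neuschel \cite{Ne2}. On
the two sides of $\mathbb R\setminus[0,1]$ the function $L$ takes the values
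\[
L_\pm(y)=\log|\Phi(y)|\pm i\pi\Big(1+\sum_k\sigma_k\one_{y<1-1/v_k}
+\sum_j\tau_j\one_{y>1/u_j}\Big).
\]
With arguments in $(-\pi,\pi]$, put
$\omega(y,\lambda)=\Log(L_+(y)-\lambda)-\Log(L_-(y)-\lambda)$.

\begin{proposition}\label{P2}
For $x_-<x<x_+$ the density of Proposition \ref{P1} is
\[
f(x)=\frac1{\pi x}\im\big(1+e^{-\Xi(x)}\big)^{-r},
\]
where
\[
\Xi(x)=\frac1{2\pi i}\int_{\mathbb R\setminus[0,1]}
\Big(\omega(y,\log x+i\pi)-\omega\big(y,\log\Phi(\tfrac12)\big)\Big)
\frac{dy}{y(y-1)}.
\]
\end{proposition}

\begin{proof}
Let $\ell(\zeta)=\Log(\zeta/(1-\zeta))$ and $|\im\lambda|<\pi$. The function
$\ell'(\zeta)/(L(\zeta)-\lambda)$ has a single pole in $\Omega$, with residue
$\frac{d}{d\lambda}\ell(L^{-1}(\lambda))$. It is continuous up to both sides of
the cuts, except at $0$ and $1$. Circles of radius $\epsilon$ about these points
contribute $O(1/|\log\epsilon|)$ to its integral, and large circles contribute
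$o(1)$. The residue theorem therefore gives
\[
\frac{d}{d\lambda}\ell(L^{-1}(\lambda))=\frac1{2\pi i}
\int_{\mathbb R\setminus[0,1]}\partial_\lambda\omega(y,\lambda)\frac{dy}{y(y-1)}.
\]
Integrate from $\lambda=L(\frac12)$, where $\ell=0$, to $\log x+i\eta$, and let
$\eta\uparrow\pi$. Dominated convergence applies. Where $|\log|\Phi(y)||$ is
large the difference of the two values of $\omega$ is $O(\log^{-2}|\Phi(y)|)$,
which gives integrability at $y=0,1$. Elsewhere it is bounded by
$C+\big|\log|\log|\Phi(y)/x||\big|$, which has only finitely many singularities,
all logarithmic. We obtain $\ell(B_+(x))=\Xi(x)$, as required.
\end{proof}

We now turn to the edges of the support. Put
\[
C_0=\prod_{v_k<1}(1-v_k)^{\sigma_k},\quad C_1=\prod_{u_j<1}(1-u_j)^{\tau_j},\quad
C_2=1+\sum_j\tau_ju_j+\sum_{v_k<1}\frac{\sigma_kv_k}{1-v_k}.
\]

\begin{corollary}\label{C1}
At the left edge,
\[
f(x)\sim\begin{cases}
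\frac1{\pi x}\sin\frac{r\pi}{1+s_0}\,(x/C_0)^{r/(1+s_0)},& r<1+s_0,\ x\to0^+;\\[1mm]
\frac{C_2}{\pi C_0}\sin\frac{\pi}{r}\,(x/C_0)^{1/r},& r=1+s_0>1,\ x\to0^+;\\[1mm]
\frac1{\pi x_-}\sqrt{2(x/x_--1)/|L''(\zeta_-)|},& r=1+s_0=1,\ x\downarrow x_-.
\end{cases}
\]
At the right edge,
\[
f(x)\sim\begin{cases}
\frac r{\pi x}\sin\frac{\pi}{1+q_0}\,(C_1x)^{-1/(1+q_0)},& q_0>0,\ x\to\infty;\\[1mm]
\frac{r\zeta_+^{r-1}}{\pi x_+}\sqrt{2(1-x/x_+)/L''(\zeta_+)},& q_0=0,\ x\uparrow x_+.
\end{cases}
\]
\end{corollary}

\begin{proof}
On the closure of $\cD$, $|\Phi|$ vanishes only at $0$ and is infinite only at
$1$. So $B_+\to0$ as $x\to0$ and $B_+\to1$ as $x\to\infty$. Near the origin
$\Phi(\zeta)=C_0\zeta^{1+s_0}(1+C_2\zeta+O(\zeta^2))$, whence
$B_+\sim(e^{i\pi}x/C_0)^{1/(1+s_0)}$. This gives the first line. For $r=1+s_0$
the same expansion reads $B_+^r/x=-C_0^{-1}(1-C_2B_++O(B_+^2))$, which gives the
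second. Similarly $1-B_+\sim(e^{i\pi}C_1x)^{-1/(1+q_0)}$ gives the tail. Finally
$L'(\zeta_\pm)=0$ and $L''(\zeta_\pm)=D'(\zeta_\pm)/\zeta_\pm\ne0$, so
$\log(x/x_\pm)\sim\frac12L''(\zeta_\pm)(B_+-\zeta_\pm)^2$. The two square root
forms follow.
\end{proof}

\begin{remark}
The exponents depend only on the square factors, and the other factors enter
through constants. For $r=1$ and $q=0$ the exponent at the origin appears in
\cite{BJ}; see \cite{Ji} for square root edges of free multiplicative
convolutions. In the square case $C_2=1+q$, and this factor should be inserted
in the case $r=1+s$ of the corollary in \cite[\S6.3]{FL}.
\end{remark}

\section{The trigonometric cases}\label{S3}

In this section $r=1$, $q=0$ and every $\sigma_k=1$, so that $f$ is the limiting
density for a product of $s$ Gaussian matrices with aspect ratios
$v_1,\dots,v_s$. We say that $f$ has a \emph{trigonometric parameterization} if,
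on some interval, a nonconstant function $x(\varphi)\in(x_-,x_+)$ and
$f(x(\varphi))$ are both quotients of finite sums
$\sum_nc_ne^{i\lambda_n\varphi}$ with real $\lambda_n$. We will reduce the
question to the genus of a curve $R(w)=R(w')$. For polynomial $R$, curves of
this kind with a rational component were classified by Avanzi and Zannier
\cite{AZ}.

\subsection{The genus of the density}
Put $d=s+1$ and
\[
R(w)=-\Phi(w)=\frac{w}{w-1}\prod_{k=1}^s(1-v_k+v_kw).
\]
This rational function has degree $d$, with a simple pole at $1$ and a pole of
order $d-1$ at infinity. Its monodromy group acts transitively on the branches
$w_1,\dots,w_d$ of $R^{-1}$ and contains a $(d-1)$-cycle, so it is doubly
transitive.

By Proposition \ref{P1}, $2\pi ixf(x)=w_1-w_2$, where $w_1=B_+$ and
$w_2=\overline{B_+}$. A doubly transitive group acts irreducibly on
$\{c\in\mathbb C^d:\sum c_i=0\}$. The vectors with $\sum c_iw_i=0$ form a proper
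invariant subspace of this, which must be zero. So the differences $w_i-w_j$,
$i\ne j$, are distinct functions, and Galois theory gives
\[
\mathbb C(x,f)=\mathbb C(w_1,w_2).
\]

Let $g$ be the genus of this field. Then $f$ has a trigonometric
parameterization if and only if $g=0$. Indeed, given one, choose a basis $\nu_j$
of the additive group generated by the frequencies. The functions
$e^{i\nu_j\varphi}$ are algebraically independent, so $\mathbb C(x,f)$ embeds in
a purely transcendental extension of $\mathbb C$. By the general form of
L\"uroth's theorem, a subfield of transcendence degree one in such an extension
is rational \cite[Ch.~1]{Sc}. Conversely, if $g=0$ the graph of $f$ is a real
arc on a rational curve. It then has a real rational parameter, which we may
call $\tan\varphi$.

To compute $g$, let $n_1,\dots,n_l$ be the multiplicities of the distinct zeros
of $R$, listed from the origin leftwards, so that $n_1=1+s_0$. The critical
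points of $R$ other than its zeros and poles are the zeros of $D$. Now $D$ has
$l$ poles, increases between them, and is positive at $0$ and $\infty$. So it
has $l$ zeros, all simple: one in each gap between zeros of $R$, and $\zeta_+$.
For each critical value $t\ne0,\infty$ let $e_t$ be the number of these points
with $R=t$. Thus
\[
\sum_te_t=l,\qquad 1\le e_t\le d/2 .
\]

By double transitivity, the Riemann surface of $\mathbb C(w_1,w_2)$ is the
normalization of the whole curve $R(w)=R(w')$ with the diagonal removed, and $w$
has degree $d-1$ on it. Suppose $R$ takes the same value at $c$ and $c'$, with
local degrees $n$ and $n'$. Above $(c,c')$ there are $\gcd(n,n')$ branches, and
$w$ has ramification index $n'/\gcd(n,n')$ on each. The contribution to the
Riemann--Hurwitz formula is $n'-\gcd(n,n')$, which vanishes for $c=c'$. The
poles contribute $d-2$ in total, and a critical value $t$ contributes
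$e_t(d-2e_t)$. Adding the contribution $P$ of the zeros, we find
\begin{equation}\label{genus}
2g=P+\sum_te_t(d-2e_t)-(d-2),\qquad
P=\sum_{i<j}\big(n_i+n_j-2\gcd(n_i,n_j)\big).
\end{equation}
Note that $P\ge0$, with equality only when all the $n_i$ are equal. If the zeros
are simple and the critical values distinct, \eqref{genus} gives $g=s(s-1)/2$.

\subsection{Classification}

\begin{proposition}\label{P3}
The density $f$ has a trigonometric parameterization if and only if $s=1$, or
$(v_1,\dots,v_s)$ is up to order one of
\[
(1,\dots,1),\qquad (1,1,\tfrac19),\qquad (1,1,v,v,v)\ \text{ with }\ v=9-4\sqrt5 .
\]
\end{proposition}

\begin{proof}
If $d=2$ or $l=1$ then \eqref{genus} gives $g=0$. These are the case $s=1$ and
the square case. If $d=3$ and $l\ge2$ then $2g=P+l-1>0$. So suppose that
$d\ge4$, $l\ge2$ and $g=0$.

Assume first that some $e=e_t$ is at most $d/2-1$. Since
\[
e(d-2e)-(d-2)=(e-1)(d-2-2e)\ge0,
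\]
we must have $e\in\{1,d/2-1\}$ and $P=0$, and any other critical value has
$e_{t'}=d/2$. From $P=0$ we see that $l$ divides $d$. If there were another
critical value we would have $d/2<l<d$, which is impossible. Hence $l=e$, and
$l\ge2$ gives $d=2l+2$. As $l$ divides $d$, we conclude that $l=2$, $d=6$ and
$(n_1,n_2)=(3,3)$.

Otherwise every $e_t$ equals $\lfloor d/2\rfloor$. As $l\le d$, there are at
most two critical values. If there are two, \eqref{genus} gives $2g\ge1$ for odd
$d$. For even $d$ it gives $2g=2-d$, since then $l=d$ and $P=0$. Both are
excluded. So $l=\lfloor d/2\rfloor$, and all critical values equal
$R(\zeta_+)=x_+>0$.

On the $i$-th gap to the left of the origin, $R$ has the sign
$(-1)^{1+n_1+\dots+n_i}$. Therefore $n_1$ is odd and $n_2,\dots,n_{l-1}$ are
even. Also $n_1\ne1$, for otherwise $R(\zeta_-)=x_-<x_+$ would be a critical
value. Since the $n_i$ sum to $d$, two possibilities remain:
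\begin{align*}
d&=2l,& (n_i)&=(3,2,\dots,2,1),& P&=4l-6,& g&=l-2;\\
d&=2l+1,& (n_i)&=(3,2,\dots,2),& P&=3l-3,& g&=l-1.
\end{align*}
Only $(n_1,n_2)=(3,1)$ has $g=0$.

For the patterns $(3,1)$ and $(3,3)$, \eqref{genus} shows that $g=0$ exactly
when the two critical values coincide. Write $y=w-1$, and let $v<1$ be the ratio
different from $1$. In the first case $R=(1+y)^3(1+vy)/y$, with critical points
at $3vy^2+2y-1=0$. The values coincide exactly when, for some $t$,
\[
(1+y)^3(1+vy)-ty=(3vy^2+2y-1)^2 .
\]
The leading coefficients force $v=1/9$, and the identity then holds with
$t=64/9$.

In the second case put $\eta=\sqrt v\,y$ and $\kappa=(1+v)/\sqrt v$. Then $R$ is
proportional to $(1+\kappa\eta+\eta^2)^3/\eta$, and the condition is that for
some $t$ and $c$,
\[
(1+\kappa\eta+\eta^2)^3-t\eta=(5\eta^2+2\kappa\eta-1)^2(\eta^2/25+c\eta+1).
\]
The coefficient of $\eta^5$ gives $c=11\kappa/125$. That of $\eta^4$ then gives
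$\kappa^2=20$, that is, $v=9-4\sqrt5$. For this value, with $T=\sqrt5\,\eta$,
the condition is met by the identity
\[
(T^2+10T+5)^3-1728\,T=(T^2+4T-1)^2(T^2+22T+125).\qedhere
\]
\end{proof}

\begin{remark}
Up to affine changes of variable, the two exceptional functions $R$ are Klein's
expressions for the modular invariant $j$ at levels $3$ and $5$. For the ratios
$(1,1,\frac19)$ the parameterization is
\[
x=\frac{c^3(c+4)^3}{9(c+3)^3},\qquad f(x)=\frac{3\sin2\varphi}{\pi x(c+3)},\qquad
c=2\sqrt3\cos\varphi,\quad 0<\varphi<\frac\pi2 .
\]
To check this, note that $w=(k^3+8)/(k^3-1)$ satisfies $R(w)=(kw)^3/9$. The
choice $k=1+\sqrt3e^{-i\varphi}$ gives $w=1+3e^{2i\varphi}/(c+3)$ and
$kw=c(c+4)/(c+3)$. Thus $\Theta(w)$ is constant, and letting $\varphi\to0$ shows
that it equals $\pi$.
\end{remark}

\begin{remark}
The substitution $(w,z)\mapsto(1-w,1/z)$ interchanges direct and inverse
factors, so the same list holds for products of inverses alone. We have not
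classified the products containing both kinds of factor.
\end{remark}

\section{Equilibrium problem}\label{S4}

We return to $\mu_{p,r}$, with $p>1$ and $0<r\le p$, and write $\theta=p-1$. Its
Mellin transform is
\begin{equation}\label{M}
M(z)=\int x^zd\mu_{p,r}(x)=\frac{r\,\Gamma(pz+r)}{\Gamma(z+1)\Gamma(\theta z+r+1)},
\qquad \re z>-\frac rp .
\end{equation}
Indeed, both sides are analytic there, by Corollary \ref{C1}, and they agree at
the nonnegative integers. After division by $K^z$ both are bounded for
$\re z\ge0$, so Carlson's theorem applies.

Fix a decomposition
\[
r=a+m,\qquad a>0,\quad m\in\{0,1,2,\dots\},
\]
and set $\gamma_n=(a+n)/\theta$. The choice $m=0$ is always available, and will
give a potential consisting of a single power.

\subsection{The interaction}
For $0<y<1/K$ the equation $t(1-t)^\theta=y$ has two roots $t_1<1/p<t_2$ in
$(0,1)$. Define
\[
b(y)=\frac{(1-t_1)^a}{1-pt_1}+\frac{(1-t_2)^a}{pt_2-1},
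\]
with $b(0)=1$ and $b(y)=0$ for $y\ge1/K$. Since
$d\log y=(1-pt)\,dt/(t(1-t))$, its Mellin transform is a beta integral,
\begin{equation}\label{bhat}
\hat b(z):=\int_0^\infty y^zb(y)\frac{dy}y
=\frac{\Gamma(z)\Gamma(\theta z+a)}{\Gamma(pz+a)},\qquad \re z>0 .
\end{equation}
When $1/a$ is an integer this is essentially the Wiener--Hopf factor $K_+$ of
\cite{FLZ}. We will pair it with its own reflection, which makes the interaction
symmetric.

By Cauchy's formula, the coefficient of $y^n$ in the first term of $b$ is the
coefficient of $t^n$ in $(1-t)^{a-1-\theta n}$. The second term is
$y^{a/\theta}/\theta$ times the first term with $(t,y,p,a)$ replaced by
$(1-t,y^{1/\theta},p/\theta,-a/\theta)$. Hence
\begin{equation}\label{bser}
b(y)=\sum_{n\ge0}\binom{pn-a}{n}y^n
+\frac1\theta\sum_{n\ge0}\binom{n+\gamma_n}{n}y^{\gamma_n}.
\end{equation}
Both series converge for $y<1/K$ by Stirling's formula, so by analyticity
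\eqref{bser} holds on all of $[0,1/K)$. As $a\le p$ the coefficients are
nonnegative, and thus $b\ge1$ there.

For $0\le u\le1$ put $k(u)=\int_0^\infty b(y)(b(uy)-1)\,dy/y$. From \eqref{bhat}
and \eqref{bser},
\begin{multline}\label{kser}
k(u)=\sum_{n\ge1}
\frac{\Gamma(pn+1-a)\Gamma(\theta n+a)}{\Gamma(pn+a)\Gamma(\theta n+1-a)}\,\frac{u^n}{n}\\
+\sum_{n\ge0}
\frac{\Gamma(n+2a)\Gamma(n+\gamma_n+1)}{n!\,\Gamma(n+\gamma_n+2a)}\,
\frac{u^{\gamma_n}}{n+a}.
\end{multline}
Our interaction is the symmetric function defined by
\begin{equation}\label{Kdef}
\cK(x,x')=-\log x+k(x'/x),\qquad 0\le x'\le x,\quad x>0,
\end{equation}
and $\cK(0,0)=+\infty$. It is repulsive, since $k$ increases. In both series
\eqref{kser} the $n$-th coefficient is $(\theta/p)^{2a-1}n^{-1}+O(n^{-2})$.
Consequently
\begin{equation}\label{logsing}
\cK(x,x')+2(\theta/p)^{2a-1}\log|x-x'|\quad\text{is continuous on }(0,\infty)^2 .
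\end{equation}

Let $c_0=\int_0^\infty(b(y)-\one_{y<1})\,dy/y$. Replacing $b(y)$ by $b(xy)$ in
this integral changes its value to $c_0-\log x$. Adding this to the integral
defining $k$ gives the factorized form
\begin{equation}\label{fact1}
\cK(x,x')+c_0=\int_0^\infty\big(b(xy)b(x'y)-\one_{y<1}\big)\frac{dy}y,
\qquad x,x'\ge0 .
\end{equation}
Subtracting the corresponding integral for $x'$ and replacing $y$ by $y/(xx')$
gives
\begin{equation}\label{fact2}
\cK(x,x')+\log x'=\int_0^\infty b(y/x)\big(b(y/x')-1\big)\frac{dy}y,
\qquad x,x'>0 .
\end{equation}

\subsection{The potential}
The product of \eqref{M} and \eqref{bhat} is rational. In terms of rising
factorials,
\begin{equation}\label{pf}
\hat b(z)M(z)=\frac{r\,(pz+a)_m}{z\,(\theta z+a)_{m+1}}
=\frac1z-\sum_{l=0}^m\frac{A_l}{z+\gamma_l},
\end{equation}
where computing residues gives
\[
A_l=(-1)^{m-l}\frac{r}{a+l}\binom ml\binom{\gamma_l+l}{m}.
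\]
Put $Q(y)=1-\sum_lA_ly^{\gamma_l}$. By uniqueness of Mellin transforms,
\eqref{pf} says that for almost every $y>0$,
\begin{equation}\label{abel}
\int b(y/x)\,d\mu_{p,r}(x)=Q(y)\one_{y<1}.
\end{equation}

We also need to know that $Q(y)<0$ for $y>1$. For $z>\gamma_m$ the Laplace
transform $-\int_0^\infty e^{-zt}Q(e^t)\,dt$ is the rational function \eqref{pf}
evaluated at $-z$, namely
\[
\frac{\gamma_m}{z(z-\gamma_m)}\prod_{j=0}^{m-1}
\Big(\frac p\theta+\frac{\gamma_j}{\theta(z-\gamma_j)}\Big).
\]
The first factor is the transform of $e^{\gamma_mt}-1$. Each other factor is the
transform of a positive measure with an atom of mass $p/\theta$ at $0$. Hence
$-Q(e^t)\ge(p/\theta)^m(e^{\gamma_mt}-1)>0$ for $t>0$.

Now define
\begin{equation}\label{V}
V(x)=\sum_{l=0}^mA_l\,\hat b(\gamma_l)\,x^{\gamma_l},\qquad
\Lambda(x)=-\int_1^\infty b(y/x)Q(y)\frac{dy}y ,
\end{equation}
with $\Lambda(0)=0$. The leading term of $V$ is a positive multiple of
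$x^{r/\theta}$. The function $\Lambda$ vanishes on $[0,K]$ and is positive on
$(K,\infty)$.

Integrate \eqref{fact2} against $d\mu_{p,r}(x')$. The order of integration may
be exchanged, because the negative part of the integrand has $y$-integral at
most $C+\log^+(x/x')$. By \eqref{abel} the right side becomes
\[
\int_0^\infty b(y/x)\big(Q(y)-1\big)\frac{dy}y+\Lambda(x)=-V(x)+\Lambda(x).
\]
Thus
\begin{equation}\label{EL}
\int\cK(x,x')\,d\mu_{p,r}(x')+V(x)=\Lambda(x)-\int\log x'\,d\mu_{p,r}(x'),
\qquad x\ge0,
\end{equation}
the case $x=0$ being immediate from \eqref{Kdef}. This is the Euler--Lagrange
equation on the support, together with the strict inequality outside it.

\begin{proposition}\label{P4}
Let $p>1$ and $0<r\le p$, and let $\cK$ and $V$ be given by \eqref{Kdef} and
\eqref{V}. Among all probability measures on $[0,\infty)$, the energy functional
\begin{equation}\label{E}
E[\mu]=\frac12\iint\big(\cK(x,x')+V(x)+V(x')\big)\,d\mu(x)\,d\mu(x')
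\end{equation}
has $\mu_{p,r}$ as its unique minimizer. For $a=r$ the potential is
\[
V(x)=\frac{\Gamma(r/\theta)\Gamma(2r)}{\Gamma(2r+r/\theta)}\,x^{r/\theta}.
\]
\end{proposition}

\begin{proof}
Write $\mu_*=\mu_{p,r}$ and $I(\mu,\nu)=\iint\cK\,d\mu\,d\nu$. Since
$\cK\ge-\log(1+x)-\log(1+x')$, the integrand of \eqref{E} is bounded below. If
$E[\mu]<\infty$ then $\int|V|\,d\mu$, $\int\log(1+x)\,d\mu$ and $I(\mu,\mu)$ are
finite. By \eqref{EL}, $E[\mu_*]<\infty$.

Let $\psi_\mu(y)=\int b(xy)\,d\mu(x)$. The negative part of the integrand in
\eqref{fact1} has integral at most $\log^+(K\max(x,x'))$. So for measures of
finite energy
\[
I(\mu,\nu)+c_0=\int_0^\infty(\psi_\mu\psi_\nu-\one_{y<1})\frac{dy}y ,
\]
and this is finite because $2\psi_\mu\psi_\nu\le\psi_\mu^2+\psi_\nu^2$.
Expanding $E$ about $\mu_*$ and using \eqref{EL}, we obtain
\[
E[\mu]-E[\mu_*]=\int\Lambda\,d\mu
+\frac12\int_0^\infty(\psi_\mu-\psi_{\mu_*})^2\frac{dy}y\ \ge0 .
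\]
If equality holds then $\psi_\mu=\psi_{\mu_*}$ almost everywhere. Taking Mellin
transforms gives $\int x^{-z}d\mu=\int x^{-z}d\mu_*<\infty$ for $0<z<r/p$, and
hence $\mu=\mu_*$.
\end{proof}

\begin{remark}\label{R4}
For $a=1$ and $a=\frac12$ the series \eqref{kser} are logarithmic, and $\cK$
equals respectively
\[
-\frac\theta p\log\Big(|x-x'|\,|x^{1/\theta}-x'^{1/\theta}|\Big),\qquad
-\log\Big(|x-x'|\,\frac{|x^{1/(2\theta)}-x'^{1/(2\theta)}|}
{x^{1/(2\theta)}+x'^{1/(2\theta)}}\Big).
\]
These are the Muttalib--Borodin and the deformed Bures interactions of
\cite{FL,FLZ}. In these cases the potentials, and \eqref{EL} on $(0,K)$, were
obtained in \cite{FLZ}.
\end{remark}

As an application, every Raney distribution is the global density of a gas of
repelling particles.

\begin{corollary}
Let $c>0$, and let $x_1,\dots,x_N>0$ have joint density proportional to
\[
\exp\Big(-cN\sum_iV(x_i)-c\sum_{i<j}\cK(x_i,x_j)\Big).
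\]
Then $\mu_N=N^{-1}\sum_i\delta_{x_i}$ converges weakly to $\mu_{p,r}$, almost
surely.
\end{corollary}

\begin{proof}
We follow the argument of Ben Arous and Guionnet \cite{BG}. The integrand $F$ of
\eqref{E} extends to a continuous map $[0,\infty]^2\to(-\infty,\infty]$. With
$\nu$ the probability measure proportional to $e^{-cV}dx$, the joint law is
$Z_N^{-1}\exp(-c\sum_{i<j}F(x_i,x_j))\,d\nu^{\otimes N}$. By Corollary \ref{C1},
$\mu_{p,r}$ has finite entropy relative to $\nu$. Jensen's inequality with
respect to $\mu_{p,r}^{\otimes N}$ then gives
$\log Z_N\ge-cN^2E[\mu_{p,r}]-O(N)$.

Let $E_T$ be \eqref{E} with $F$ replaced by $\min(F,T)$. It is continuous on the
compact space of probability measures on $[0,\infty]$, and increases to $E$ as
$T\to\infty$. By Proposition \ref{P4} and compactness, on any closed set not
containing $\mu_{p,r}$ we have $E_T\ge E[\mu_{p,r}]+\delta$ for some $T$ and
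$\delta>0$. Also $\sum_{i<j}F(x_i,x_j)\ge N^2E_T[\mu_N]-NT/2$. So $\mu_N$ lies
in this set with probability at most $e^{-c\delta N^2+O(N)}$, and the
Borel--Cantelli lemma completes the proof.
\end{proof}

By \eqref{logsing}, the choice $c=(p/\theta)^{2a-1}$ gives the quadratic
repulsion of the eigenvalues of a complex Hermitian random matrix.

\section{Interactions of log-gas type}\label{S5}

For general $r$ the series \eqref{kser} is less simple than the logarithms of
Remark \ref{R4}. We now show that this cannot be avoided. Call an interaction
\emph{admissible} if it has the dilation covariant form
\begin{equation}\label{J}
\cJ(x,x')=C-\lambda\log\max(x,x')+g(\log(x/x')),
\end{equation}
with $g$ even and $e^{\delta|t|}g(t)$ integrable for some $\delta>0$. Say that
it is \emph{of log-gas type} if moreover $\cJ+\beta\log|x-x'|$ is $C^\infty$ on
$(0,\infty)^2$ for some $\beta>0$, and each derivative of $g$ is
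$O(e^{-\delta|t|})$ at infinity. The interaction \eqref{Kdef} is admissible. Any
finite real combination of image charge terms $\log|x^c-\omega x'^c|$, with
$c>0$ and $|\omega|=1$, which tends to $+\infty$ on the diagonal is of log-gas
type.

As potential we allow any finite real combination $U$ of real powers of $x$ and
of $\log x$. We say that $\mu_{p,r}$ is \emph{stationary} for $(\cJ,U)$ if its
energy integrals converge absolutely and
\begin{equation}\label{stat}
\int\cJ(x,x')\,d\mu_{p,r}(x')+U(x)\quad\text{is constant a.e. on }(0,K).
\end{equation}
A minimizer of finite energy is stationary, even if the competing measures are
confined to $[0,K]$. This is seen by varying it to $(1+\epsilon\eta)\mu_{p,r}$,
with $\eta$ bounded and of mean zero.

Suppose that \eqref{stat} holds, and decrease $\delta$ so that $\delta<r/p$. We
run the Wiener--Hopf method of \cite{FLZ} in reverse. Put $x=Ke^{-t}$, let
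$\phi$ be the density of $t$ on $(0,\infty)$, and let
$h(t)=g(t)+\lambda\min(t,0)$. Then $\cJ=h(t-t')+\lambda t'+\text{const}$, and
\eqref{stat} reads
\[
(h*\phi)(t)=\text{const}-U(Ke^{-t}),\qquad t>0 .
\]
For $-\delta<\re z<0$ the two-sided Laplace transform of $h$ converges
absolutely and equals $\tilde h(z)=\int e^{-zt}g(t)\,dt-\lambda/z^2$. That of
$\phi$ is $K^{-z}M(z)$. Hence
\begin{equation}\label{WH}
\tilde h(z)K^{-z}M(z)=\int_0^\infty e^{-zt}(h*\phi)(t)\,dt
+\int_{-\infty}^0e^{-zt}(h*\phi)(t)\,dt .
\end{equation}
The first integral is a rational function vanishing at infinity. The second is
analytic for $\re z<0$ and bounded for $\re z\le-\delta/2$.

Multiply \eqref{WH} by $K^zM(-z)$, which is analytic and bounded for
$\re z<\delta$. We see that
\begin{equation}\label{H}
H(z):=\tilde h(z)M(z)M(-z)
\end{equation}
continues to the left half plane with finitely many poles, and is bounded away
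from them and from the origin. On the other hand, in the strip $|\re z|<\delta$
the function $H$ is even, analytic except for at most a double pole at $0$, and
bounded away from $0$. It therefore extends to the whole plane with finitely
many poles, and is bounded at infinity. So \emph{$H$ is an even rational
function.}

\begin{proposition}\label{P5}
Let $p>1$ and $0<r\le p$.
\begin{enumerate}
\item[(i)] If $\mu_{p,r}$ is stationary for an admissible $\cJ$ and a multiple
of $x^{r/\theta}$, then up to an additive constant $\cJ$ is almost everywhere a
multiple of \eqref{Kdef} with $a=r$.
\item[(ii)] There is a pair $(\cJ,U)$, with $\cJ$ of log-gas type, for which
$\mu_{p,r}$ is stationary if and only if $2r$ is an integer.
\end{enumerate}
\end{proposition}

\begin{proof}
From \eqref{M}, for $\xi>0$,
\begin{equation}\label{MM}
M(i\xi)M(-i\xi)=\frac{r^2\sinh\pi\xi}{\pi\xi\,(r^2+\theta^2\xi^2)}\,
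\frac{|\Gamma(r+ip\xi)|^2}{|\Gamma(r+i\theta\xi)|^2}.
\end{equation}
With $B_n$ the Bernoulli polynomials, Stirling's series
\cite[Eq.~5.11.8]{DLMF} gives, as $y\to\infty$,
\begin{equation}\label{stir}
\log|\Gamma(r+iy)|^2\sim\log2\pi+(2r-1)\log y-\pi y
+\sum_{n\ge1}\frac{(-1)^{n+1}B_{2n+1}(r)}{n(2n+1)\,y^{2n}} .
\end{equation}

(i) By \eqref{WH}, the only possible poles of $H$ are a double pole at $0$ and
simple poles at $\pm r/\theta$. By \eqref{MM} and \eqref{stir},
$H(i\xi)=O(\xi^{-3})$. Being even, $H$ is thus a multiple of
$1/(z^2(\theta^2z^2-r^2))$. This determines $\tilde h$, and so $\lambda$ and
$g$, up to a common factor. By \eqref{EL}, the interaction \eqref{Kdef} with
$a=r$ is one nonconstant solution.

(ii) If $2r$ is an integer, take $a=1$ or $a=\frac12$ and use \eqref{EL} and
Remark \ref{R4}. Conversely, let $\cJ$ be of log-gas type. Then
$h(t)-\beta\log\coth(|t|/2)$ is smooth on $\mathbb R$, and its derivatives of
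order at least two decay exponentially. Integration by parts shows that its
transform, continued to the imaginary axis, decays faster than any power. The
Fourier transform of $\log\coth(|t|/2)$ is $(\pi/\xi)\tanh(\pi\xi/2)$. Hence for
every $N$,
\[
\tilde h(i\xi)=\pi\beta/\xi+O(\xi^{-N}),\qquad \xi\to\infty .
\]
Combining this with \eqref{H}--\eqref{stir}, the rational function
$T(\xi)=\xi^2(r^2+\theta^2\xi^2)H(i\xi)$ has a positive limit at infinity, and
\[
\log\frac{T(\xi)}{T(\infty)}\sim\sum_{n\ge1}
\frac{(-1)^nB_{2n+1}(r)}{n(2n+1)}\big(\theta^{-2n}-p^{-2n}\big)\xi^{-2n}.
\]
The left side is analytic at infinity, so the series converges for large $\xi$.
Since $\theta<p$, it follows that $|B_{2n+1}(r)|\le C^n$ for some $C$ and all
$n\ge1$. Therefore
\[
\sum_{n\ge0}B_{2n+1}(r)\frac{t^{2n+1}}{(2n+1)!}
=\frac{t\sinh((r-\frac12)t)}{2\sinh(t/2)}
\]
is entire. The numerator must then vanish at $t=2\pi i$, which means that $2r$
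is an integer.
\end{proof}

\begin{remark}
For $r=m+1/n$ the interaction proposed in \cite[Eq.~(3.2)]{FLZ} is
\[
-\log|x-x'|-\re\sum_{j=0}^{n-1}\omega^j
\Log\big(x^{1/(n\theta)}-\omega^jx'^{1/(n\theta)}\big),\qquad\omega=e^{2\pi i/n},
\]
and the potential is a finite sum of powers. For $n\ge3$ this interaction is not
symmetric, and the energy depends only on its symmetric part. The sum over $j$
is a function of $(x'/x)^{1/(n\theta)}$ alone, analytic at $0$ and $\infty$, and
only its term $j=0$ is singular. So the symmetric part is of log-gas type, and
by Proposition \ref{P5} the Raney distribution is not a minimizer. The integral
equation \cite[Eq.~(3.3)]{FLZ} and its solution are not affected. That equation
uses the interaction without symmetrization, and for $n\ge3$ it is not the first
variation of the energy.
\end{remark}

\end{document}
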